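\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\const}{const}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Determinants of Every Order and Semi-Separable Kernels]
{Modified Fredholm Determinants of Every Order for Semi-Separable
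Integral Kernels with Singular Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47B10, 47G10, Secondary: 34B27, 34L40.}
\keywords{Fredholm determinants, semi-separable kernels, Jost solutions,
Evans functions, trace ideals, canonical systems.}

\begin{abstract}
Let $K$ be an integral operator with a matrix-valued semi-separable kernel
whose factors are locally square integrable. For every $p\in\bbN$ we express
the $p$-modified Fredholm determinant of $I-\alpha K$ as a finite-dimensional
Wronskian of Jost solutions. The only assumption is that $K$ lies in the
trace ideal $\cB_p$, so that the determinant is defined. A version for
operator-valued kernels contains the known formulas, which concern $p=1,2$
and globally square integrable factors.

For matrix-valued kernels we also characterize the condition $K\in\cB_p$, for
all $0<p<\infty$ and in particular for the trace class, by the convergence of
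explicit integrals. We apply these results to Evans functions for long-range
perturbations of exponential dichotomies and to canonical systems of
arbitrary size.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This paper concerns the $p$-modified Fredholm determinants
${\det}_p(I-\alpha K)$, $p\in\bbN$, $\alpha\in\bbC$, of integral operators $K$
in $L^2((a,b))^m$, $-\infty\le a<b\le\infty$, with kernel
\begin{equation}
K(x,x')=\begin{cases} f_1(x)g_1(x'), & a<x'<x<b,\\
f_2(x)g_2(x'), & a<x<x'<b. \end{cases} \label{1.1}
\end{equation}
Here $f_j$ and $g_j$ are $m\times n_j$ and $n_j\times m$ matrices, and
$n=n_1+n_2$. With such a kernel one associates
\begin{equation}
C=(f_1\;\;f_2),\quad B=\begin{pmatrix} g_1\\ -g_2\end{pmatrix},\quad
H(x,x')=C(x)B(x'),\quad A(x)=B(x)C(x), \label{1.2}
\end{equation}
and the first-order system
\begin{equation}
y'(x)=\alpha A(x)y(x),\quad y=(y_1,y_2)^\top\in\bbC^{n_1}\oplus\bbC^{n_2}.
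\label{1.3}
\end{equation}

We first recall what is known. Building on \cite[Ch.\ IX]{GGK90}, Gesztesy
and Makarov \cite{GM03} assumed that
\begin{equation}
f_1,\ g_1,\ f_2,\ g_2\ \text{ are square integrable on all of $(a,b)$.}
\label{1.4}
\end{equation}
From the Volterra equation
\begin{equation}
\hat f_1(x,\alpha)=f_1(x)-\alpha\int_x^b dx'\,H(x,x')\hat f_1(x',\alpha)
\label{1.5}
\end{equation}
and its counterpart at $a$ they constructed an $n\times n$ solution $U$ of
\eqref{1.3}. They proved that $\det(I-\alpha K)=\det(U(b,\alpha))$ if $K$ is
trace class, and that the same formula holds for ${\det}_2$ up to an explicit
exponential factor \cite[Theorems 3.2, 3.3]{GM03}. This is an abstract form of
the theorem of Jost and Pais \cite{JP51}. Carey, Gesztesy, Potapov, Sukochev,
and Tomilov \cite{CGPST14} ($p=1$) and Gesztesy and Nichols \cite{GN15} ($p=2$)
extended it to operator-valued kernels, keeping \eqref{1.4}.

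Condition \eqref{1.4} typically fails for Green's functions at a singular
endpoint, and then \eqref{1.5} may have no solution. Results beyond
\eqref{1.4} have been obtained for particular classes of kernels. Gesztesy,
Latushkin, and Makarov \cite{GLM07} treated ${\det}_2$ for integrable
perturbations of exponential dichotomies, in general under additional decay
assumptions. Fucci, Piorkowski, and Stanfill \cite{FPS26} recently constructed
characteristic functions for scalar, semibounded Sturm--Liouville operators
with resolvents in a trace ideal $\cB_p$.

We remove both \eqref{1.4} and the restriction $p\le2$. Suppose only that the
factors are locally square integrable, so that \eqref{1.3} makes sense, and
that $K\in\cB_p$. After redundant columns of $f_j$ and rows of $g_j$ are
discarded, the solutions of \eqref{1.3} with
\begin{equation}
Cy\in L^2\text{ near }b,\qquad \lim_{x\uparrow b}y_2(x)=0 \label{1.6}
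\end{equation}
form a space of dimension $n_1$, and those with
\begin{equation}
Cy\in L^2\text{ near }a,\qquad \lim_{x\downarrow a}y_1(x)=0 \label{1.7}
\end{equation}
form a space of dimension $n_2$. Let the columns of
$Y_\pm=(Y_{\pm,1},Y_{\pm,2})^\top$ be bases of these spaces, and fix
$c\in(a,b)$. The matrices $Y_\pm$ need not converge at the endpoints.
Nevertheless, the limits
\begin{equation}
\ell_+=\lim_{x\uparrow b}e^{-\theta_+(x)}\det(Y_{+,1}(x)),\qquad
\ell_-=\lim_{x\downarrow a}e^{-\theta_-(x)}\det(Y_{-,2}(x)) \label{1.8}
\end{equation}
always exist and are nonzero. Here $\theta_\pm$ are the polynomials in
$\alpha$ of degree less than $p$ given in \eqref{3.2}; they vanish if $p=1$.
The main theorem of this paper (Theorem \ref{t3.1}) states that
\begin{equation}
{\det}_p(I-\alpha K)=\frac{\det\big(Y_+(c)\;\;Y_-(c)\big)}{\ell_+\ell_-},
\qquad \alpha\in\bbC. \label{1.9}
\end{equation}
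For $p=2$ the right-hand side can still be computed by iterating Volterra
equations, provided these are written in exterior powers of $\bbC^n$ (Theorem
\ref{t3.3}).

It remains to decide when $K\in\cB_p$. Theorem \ref{t4.1} does so for all
$0<p<\infty$. For instance, under \eqref{1.4} the trace class hypothesis of
\cite{GM03} holds if and only if
\begin{equation}
\iint_{a<x'<x<b}dx\,dx'\,|H(x,x')|^2
\bigg(\iint_{x'<\xi'<\xi<x}d\xi\,d\xi'\,|H(\xi,\xi')|^2\bigg)^{-1/2}<\infty.
\label{1.10}
\end{equation}
The closest earlier criteria concern self-adjoint $2\times2$ canonical
systems. They are due to Romanov and Woracek \cite{RW20} for $p>1$ and to
Langer, Reiffenstein, and Woracek \cite{LRW24} for $0<p<2$.

Section \ref{s2} constructs the Jost solutions $Y_\pm$, and Section \ref{s3}
proves \eqref{1.9}. Both sections allow operator-valued kernels under a
one-sided integrability condition, which is automatic for matrices and cannot
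be omitted in infinite dimensions. Section \ref{s4} contains the trace ideal
criteria. Section \ref{s5} treats Evans functions and canonical systems.

\section{Semi-separable integral kernels and their Jost solutions} \label{s2}

We write $\|\cdot\|$ for the operator norm and the $L^2$-norm, $\|\cdot\|_p$
for the (quasi-)norm of $\cB_p$, and $s_j(\cdot)$ for singular values. The norm
of a vector and the Hilbert--Schmidt norm of a value such as $f_j(x)$ or
$K(x,x')$ are denoted by $|\cdot|$.

\begin{hypothesis} \label{h2.1}
Let $\cH,\cH_1,\cH_2$ be complex separable Hilbert spaces, and let
$f_j\colon(a,b)\to\cB_2(\cH_j,\cH)$ and $g_j\colon(a,b)\to\cB_2(\cH,\cH_j)$,
$j=1,2$, be measurable. Assume that for every $x\in(a,b)$,
\begin{equation}
|f_1|,\,|g_2|\in L^2((x,b)),\qquad |f_2|,\,|g_1|\in L^2((a,x)). \label{2.1}
\end{equation}
\end{hypothesis}

The \emph{matrix case} is $\cH=\bbC^m$, $\cH_j=\bbC^{n_j}$. For locally square
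integrable factors, \eqref{1.1} defines a sesquilinear form on the compactly
supported functions in $L^2((a,b);\cH)$. We say that $K$ is bounded, or that
$K\in\cB_p$, if this is the form of such an operator. In the matrix case
Hypothesis \ref{h2.1} is then no restriction.

\begin{lemma} \label{l2.2}
In the matrix case, let the factors be locally square integrable and let $K$
be bounded. Then there are constant orthogonal projections $\Pi_j,\Pi_j'$ such
that $f_j\Pi_j$ and $\Pi_j'g_j$ satisfy \eqref{2.1} and have the same products
$f_j(x)g_j(x')$. If the columns of each $f_j$ and the rows of each $g_j$ are
linearly independent functions, then $f_j,g_j$ themselves satisfy \eqref{2.1}.
\end{lemma}
\begin{proof}
Let $\Pi_1$ project onto $\{v\in\bbC^{n_1}\,|\,f_1v\in L^2\text{ near }b\}$. If
$u$ has compact support, then $Ku=f_1\int_a^b dx'\,g_1u$ near $b$, so this
integral lies in the range of $\Pi_1$. Since $u$ is arbitrary, $\Pi_1g_1=g_1$
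a.e. Hence $f_1$ can be replaced by $f_1\Pi_1$, and $\Pi_1=I$ if the rows of
$g_1$ are linearly independent. The same argument for $K^*$, applied after this
replacement, yields $\Pi_1'$. The case $j=2$ is symmetric.
\end{proof}

From now on we assume Hypothesis \ref{h2.1}. Let $P_{s,t}$ denote
multiplication by $\chi_{(s,t)}$, let $K_{s,t}=P_{s,t}KP_{s,t}$, and put
\begin{equation}
\begin{aligned}
S_{s,t}v&=\chi_{(s,t)}f_1v, &\quad T_{s,t}u&=\int_s^t dx\,g_1(x)u(x),\\
Q_{s,t}w&=\chi_{(s,t)}f_2w, &\quad R_{s,t}u&=\int_s^t dx\,g_2(x)u(x).
\end{aligned} \label{2.2}
\end{equation}
By \eqref{2.1}, the operators $S_{x,b}$, $R_{x,b}$, $Q_{a,x}$, $T_{a,x}$ are
Hilbert--Schmidt. If $K$ is bounded, then
\begin{equation}
K_{s,t}=K_{s,x}+K_{x,t}+S_{x,t}T_{s,x}+Q_{s,x}R_{x,t},\qquad
a\le s<x<t\le b, \label{2.3}
\end{equation}
and the last two terms are trace class. Moreover, for $t\in(a,b)$ and
$u\in L^2((t,b);\cH)$, approximation by compactly supported functions gives
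\begin{equation}
(K_{t,b}u)(x)=f_1(x)T_{t,x}u+f_2(x)R_{x,b}u\ \text{ for a.e.\ $x>t$.}
\label{2.4}
\end{equation}

In components, \eqref{1.3} reads
\begin{equation}
y_1'=\alpha g_1Cy,\qquad y_2'=-\alpha g_2Cy. \label{2.5}
\end{equation}
Let $\cU(x,t,\alpha)$ be its propagator in $\cH_1\oplus\cH_2$. Since
$\|A(\cdot)\|_1$ is locally integrable, Picard iteration shows that
$\cU(x,t,\alpha)-I$ is a $\cB_1$-valued entire function of $\alpha$.

Let $\cN_+$ and $\cN_-$ be the spaces of solutions satisfying \eqref{1.6} and
\eqref{1.7}, respectively. An operator-valued solution
$Y_+=(Y_{+,1},Y_{+,2})^\top$ is called a \emph{Jost solution at $b$} if
$v\mapsto Y_+(\cdot)v$ maps $\cH_1$ bijectively onto $\cN_+$ and if
$Y_{+,1}(x)-I$ and $Y_{+,2}(x)$ are trace class. Likewise, a \emph{Jost solution
$Y_-$ at $a$} maps $\cH_2$ bijectively onto $\cN_-$, with $Y_{-,1}(x)$ and
$Y_{-,2}(x)-I$ trace class. In the matrix case this just means that the columns
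of $Y_\pm$ form a basis of $\cN_\pm$. Whenever the inverses exist, we define
the trace class operators
\begin{equation}
M_+(t)=\alpha R_{t,b}(I-\alpha K_{t,b})^{-1}S_{t,b},\qquad
M_-(t)=\alpha T_{a,t}(I-\alpha K_{a,t})^{-1}Q_{a,t}. \label{2.6}
\end{equation}

\begin{lemma} \label{l2.3}
Assume Hypothesis \ref{h2.1}, let $K$ be bounded, and let $t\in(a,b)$. If
$|\alpha|\,\|K_{t,b}\|<1$, respectively $|\alpha|\,\|K_{a,t}\|<1$, then the Jost
solutions at $b$, respectively at $a$, are precisely
\begin{equation}
Y_+(x)=\cU(x,t,\alpha)\begin{pmatrix} I\\ M_+(t)\end{pmatrix}D_+,\qquad
Y_-(x)=\cU(x,t,\alpha)\begin{pmatrix} M_-(t)\\ I\end{pmatrix}D_-, \label{2.7}
\end{equation}
with $D_\pm$ invertible and $D_\pm-I$ trace class. In particular, if $K$ is
compact, Jost solutions exist for every $\alpha\in\bbC$.
\end{lemma}
\begin{proof}
Let $y\in\cN_+$ and $u=\chi_{(t,b)}Cy$. By \eqref{2.5},
\begin{equation}
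y_1(x)=y_1(t)+\alpha T_{t,x}u,\qquad y_2(x)=\alpha R_{x,b}u,\qquad x\ge t.
\label{2.8}
\end{equation}
By \eqref{2.4} this gives $u=S_{t,b}y_1(t)+\alpha K_{t,b}u$, and therefore
$y_2(t)=M_+(t)y_1(t)$. Conversely, prescribe $y_1(t)\in\cH_1$, put
$u=(I-\alpha K_{t,b})^{-1}S_{t,b}y_1(t)$, and define $y$ by \eqref{2.8}. Then
$Cy=u$ on $(t,b)$, so $y$ solves \eqref{2.5} and extends to an element of
$\cN_+$. Thus $y\mapsto y_1(t)$ is a bijection of $\cN_+$ onto $\cH_1$, which
proves the assertion at $b$. The reflection $x\mapsto-x$, combined with an
exchange of the indices $1$ and $2$, gives the assertion at $a$. Finally, if $K$
is compact, then $\|K_{t,b}\|\to0$ as $t\uparrow b$ and $\|K_{a,t}\|\to0$ as
$t\downarrow a$.
\end{proof}

\section{Modified Fredholm determinants of arbitrary order} \label{s3}

We use the following standard facts (cf.\ \cite[Ch.\ IV]{GK69},
\cite[Chs.\ 3, 9]{Si05}). The determinant ${\det}_p(I-X)$, with
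${\det}_1=\det$, is continuous in $X\in\cB_p$ and depends only on the nonzero
eigenvalues of $X$ and their algebraic multiplicities. For $X\in\cB_1$ it equals
$\det(I-X)\exp\big(\sum_{k=1}^{p-1}\tr(X^k)/k\big)$. Also,
$\det(I-X_1X_2)=\det(I-X_2X_1)$ for Hilbert--Schmidt operators $X_1,X_2$. If
$L\in\cB_p$, $Z\in\cB_1$, and $I-\alpha L$ is invertible, then
\begin{equation}
\begin{split}
{\det}_p(I-\alpha(L+Z))&={\det}_p(I-\alpha L)\,
\det\big(I-\alpha(I-\alpha L)^{-1}Z\big)\\
&\quad\times\exp\bigg(\sum_{k=1}^{p-1}\frac{\alpha^k}{k}
\tr\big((L+Z)^k-L^k\big)\bigg).
\end{split} \label{3.1}
\end{equation}
Indeed, for $L\in\cB_1$ this is the multiplicativity of $\det$, and both sides
are continuous in $L\in\cB_p$.

Let $K\in\cB_p$ and fix $c\in(a,b)$. The phases in \eqref{1.8} are
\begin{equation}
\theta_\pm(x)=\sum_{k=1}^{p-1}\frac{\alpha^k}{k}\,\tau_{\pm,k}(x),\qquad
x\in(a,b), \label{3.2}
\end{equation}
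where
\begin{equation}
\tau_{+,1}(x)=\int_c^x d\xi\,\tr(g_1(\xi)f_1(\xi)),\qquad
\tau_{-,1}(x)=\int_x^c d\xi\,\tr(g_2(\xi)f_2(\xi)), \label{3.3}
\end{equation}
and, for $k\ge2$,
\begin{equation}
\begin{split}
\tau_{+,k}(x)&=\tr\big(P_{c,b}K^kP_{c,b}-(K_{x,b})^k\big),\\
\tau_{-,k}(x)&=\tr\big(P_{a,c}K^kP_{a,c}-(K_{a,x})^k\big).
\end{split} \label{3.4}
\end{equation}
These traces exist. By \eqref{2.3}, the operators
$P_{c,b}K^kP_{c,b}-(K_{c,b})^k$ and $(K_{s,b})^k-(K_{s,t})^k-(K_{t,b})^k$ are
trace class for $a<s<t<b$. So is $(K_{s,t})^k$, because $K_{s,t}\in\cB_2$. The
same applies at $a$.

\begin{theorem} \label{t3.1}
Assume Hypothesis \ref{h2.1} and let $K\in\cB_p$ for some $p\in\bbN$. Let
$\alpha\in\bbC$ and let $Y_\pm$ be arbitrary Jost solutions. Then the limits
$\ell_\pm$ in \eqref{1.8} exist and are nonzero, and
\begin{equation}
{\det}_p(I-\alpha K)=(\ell_+\ell_-)^{-1}
{\det}_{\cH_1\oplus\cH_2}\big(Y_+(c)\;\;Y_-(c)\big). \label{3.5}
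\end{equation}
Moreover, for all $x\in(a,b)$,
\begin{align}
{\det}_p(I-\alpha K_{x,b})&=\ell_+^{-1}e^{-\theta_+(x)}
{\det}_{\cH_1}(Y_{+,1}(x)), \label{3.6}\\
{\det}_p(I-\alpha K_{a,x})&=\ell_-^{-1}e^{-\theta_-(x)}
{\det}_{\cH_2}(Y_{-,2}(x)). \label{3.7}
\end{align}
\end{theorem}
\begin{proof}
We begin with $\ell_+$ and \eqref{3.6}. The decomposition of $K$ into a Volterra
operator and a separable one, used in \cite{GGK90} and \cite{GM03}, is not
available on $(a,b)$, so we carry it out on a compact subinterval only. Choose
$t_0$ with $|\alpha|\,\|K_{t_0,b}\|<1$, let $t\in[t_0,b)$ and $x\in(a,t)$, and put
\[
Z=S_{x,b}T_{x,t}\in\cB_1,\qquad L=K_{x,b}-Z\in\cB_p.
\]
By \eqref{2.3}, with respect to $L^2((x,t);\cH)\oplus L^2((t,b);\cH)$,
\[
L=\begin{pmatrix} L_0 & Q_{x,t}R_{t,b}\\ 0 & K_{t,b}\end{pmatrix},\qquad
(L_0u)(\xi)=-\int_\xi^t d\xi'\,H(\xi,\xi')u(\xi').
\]
Since $|H(\xi,\xi')|\le|C(\xi)|\,|B(\xi')|$ and $|B|,|C|\in L^2((x,t))$, the
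Volterra operator $L_0$ is Hilbert--Schmidt and quasi-nilpotent. Hence $L$ and
$K_{t,b}$ have the same nonzero eigenvalues, with multiplicities. Thus
$I-\alpha L$ is invertible and
${\det}_p(I-\alpha L)={\det}_p(I-\alpha K_{t,b})$. For $k\ge2$ the operator
$L^k-(K_{t,b})^k$ is trace class with diagonal blocks $L_0^k$ and $0$, so its
trace vanishes by Lidskii's theorem. Together with
$\tr(Z)=\int_x^t d\xi\,\tr(g_1f_1)$, this shows that
\[
\tr\big((L+Z)^k-L^k\big)=\tau_{+,k}(t)-\tau_{+,k}(x),\qquad k\ge1.
\]

Next, let $v\in\cH_1$, $y=Y_+(\cdot)Y_{+,1}(t)^{-1}v$, and $u=\chi_{(x,b)}Cy$;
the inverse exists by Lemma \ref{l2.3}. By \eqref{2.4} and \eqref{2.5},
\[
y_1(x)=v-\alpha T_{x,t}u,\qquad
u=S_{x,b}y_1(x)+\alpha K_{x,b}u=S_{x,b}v+\alpha Lu.
\]
Consequently,
\[
Y_{+,1}(x)Y_{+,1}(t)^{-1}=I-\alpha T_{x,t}(I-\alpha L)^{-1}S_{x,b},
\]
and the determinant of the right-hand side is
$\det(I-\alpha(I-\alpha L)^{-1}Z)$. With the abbreviation
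$\delta(x)=e^{-\theta_+(x)}\det(Y_{+,1}(x))$, formula \eqref{3.1} becomes
\begin{equation}
{\det}_p(I-\alpha K_{x,b})\,\delta(t)={\det}_p(I-\alpha K_{t,b})\,\delta(x).
\label{3.8}
\end{equation}
It follows that $\delta(t)/{\det}_p(I-\alpha K_{t,b})$ is a nonzero constant for
$t\ge t_0$. Since $\|K_{t,b}\|_p\to0$ as $t\uparrow b$, this constant equals
$\lim_{t\uparrow b}\delta(t)=\ell_+$. Now \eqref{3.8} yields \eqref{3.6} for
every $x$. The statement about $\ell_-$ and \eqref{3.7} follow by reflection.

We turn to \eqref{3.5}. By Lemma \ref{l2.3}, its right-hand side does not depend
on the choice of $Y_\pm$. On a given disk $|\alpha|<r$ we may define $Y_+$ by
\eqref{2.7} with $D_+=I$ and one fixed $t$ close to $b$. Then $Y_+(c)$ and
$\ell_+^{-1}=e^{\theta_+(t)}{\det}_p(I-\alpha K_{t,b})$ are analytic in this
disk, and the same can be arranged at $a$. Thus both sides of \eqref{3.5} are
entire, and we may assume $|\alpha|\,\|K\|<1$.

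In this case we use \eqref{2.7} with $t=c$ and $D_\pm=I$, and apply \eqref{3.1}
to
\[
L=K_{a,c}+K_{c,b},\qquad
Z=K-L=(S_{c,b}\;\;Q_{a,c})\begin{pmatrix}T_{a,c}\\ R_{c,b}\end{pmatrix}.
\]
The trace of $K^k-L^k$ is the sum of the traces of its two diagonal blocks, so
it equals $\tau_{+,k}(c)+\tau_{-,k}(c)$; for $k=1$ both expressions vanish. By
\eqref{3.6} and \eqref{3.7} at $x=c$, the product of the first and third factors
in \eqref{3.1} is therefore $(\ell_+\ell_-)^{-1}$. Commuting the two factors of
$Z$, and then conjugating by $\diag(I,-I)$, we find that the second factor is
\[
\det\begin{pmatrix} I&-M_-(c)\\ -M_+(c)&I\end{pmatrix}
=\det\begin{pmatrix} I&M_-(c)\\ M_+(c)&I\end{pmatrix}
=\det\big(Y_+(c)\;\;Y_-(c)\big). \qedhere
\]
\end{proof}

By Lemma \ref{l2.2}, this proves \eqref{1.9} for every matrix-valued kernel with
locally square integrable factors and $K\in\cB_p$.

\begin{remark} \label{r3.2}
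$(i)$ Under \eqref{1.4}, the two block columns of the solution $U$ in
\cite[Lemma 2.6]{GM03} are Jost solutions with $Y_{+,1}(b)=I$ and
$Y_{-,2}(a)=I$. Letting $c$ tend to $a$ or $b$ in \eqref{3.5} with $p=1,2$, one
recovers the determinant formulas of \cite{GM03}, \cite{CGPST14}, and
\cite{GN15}.

$(ii)$ In the matrix case one may replace $\tau_{+,k}(x)$, $k\ge2$, in
\eqref{1.8} by the partial trace $\tr(P_{c,x}K^kP_{c,x})$, and similarly at $a$.
Indeed, $Z_x=K-K_{a,x}-K_{x,b}$ has rank at most $n$, so the difference of the
two expressions is at most $kn\|K\|^{k-1}\|Z_x\|$ in absolute value. This tends
to zero as $x\uparrow b$ because $K$ is compact.

$(iii)$ Exponential corrections of this kind are familiar for scalar
second-order equations. See \cite{KS09} for $p=2$ and square integrable
potentials, and \cite{FPS26}, where the corrections are built from the spectral
$\zeta$-values of truncated Sturm--Liouville problems.
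\end{remark}

We next give the substitute for \eqref{1.5} in the matrix case. Let
$e_1,\dots,e_n$ be the standard basis of $\bbC^n$, and define $A^{[r]}$ on the
exterior power $\bigwedge^r\bbC^n$ by
$A^{[r]}(v_1\wedge\dots\wedge v_r)=\sum_i v_1\wedge\dots\wedge Av_i\wedge\dots
\wedge v_r$. Put
\[
A_+=A^{[n_1]}-\tr(g_1f_1)I,\qquad A_-=A^{[n_2]}+\tr(g_2f_2)I.
\]
Starting from $\eta_{+,0}=e_1\wedge\dots\wedge e_{n_1}$ and
$\eta_{-,0}=e_{n_1+1}\wedge\dots\wedge e_n$, consider the Volterra iterates
\begin{equation}
\begin{split}
\eta_{+,k}(x)&=-\int_x^b dx'\,A_+(x')\eta_{+,k-1}(x'),\\
\eta_{-,k}(x)&=\int_a^x dx'\,A_-(x')\eta_{-,k-1}(x'),\qquad k\in\bbN.
\end{split} \label{3.9}
\end{equation}

\begin{theorem} \label{t3.3}
Assume Hypothesis \ref{h2.1} in the matrix case and let $K\in\cB_2$. Then all
integrals in \eqref{3.9} exist as improper integrals, the series
$\eta_\pm(x,\alpha)=\sum_{k\ge0}\alpha^k\eta_{\pm,k}(x)$ converge for all
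$\alpha\in\bbC$, and
\begin{equation}
\eta_+(x,\alpha)\wedge\eta_-(x,\alpha)
={\det}_2(I-\alpha K)\,e_1\wedge\dots\wedge e_n,\qquad x\in(a,b). \label{3.10}
\end{equation}
\end{theorem}
\begin{proof}
Take $p=2$ and define $\eta_\pm$ as $\ell_\pm^{-1}e^{-\theta_\pm}$ times the
exterior product of the columns of $Y_\pm$. This depends neither on $Y_\pm$ nor
on $c$. As in the proof of Theorem \ref{t3.1}, it is entire in $\alpha$, and by
\eqref{1.3} and \eqref{3.3} it satisfies $\eta_\pm'=\alpha A_\pm\eta_\pm$. Formula
\eqref{3.10} is \eqref{3.5} with $c=x$.

For $|\alpha|\le1$ and $x$ near $b$, \eqref{2.7} and \eqref{3.6} show that
$\eta_+(x,\alpha)$ is ${\det}_2(I-\alpha K_{x,b})$ times the exterior product of
the columns of $\left(\begin{smallmatrix}I\\M_+(x)\end{smallmatrix}\right)$. As
$x\uparrow b$, the operators $K_{x,b}$, $R_{x,b}$, $S_{x,b}$ tend to zero in
$\cB_2$, so $\eta_+(x,\alpha)\to\eta_{+,0}$ uniformly for $|\alpha|\le1$. By
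Cauchy's estimates, the Taylor coefficients of $\eta_+$ of order $k\ge1$ tend to
zero at $b$. Comparing powers of $\alpha$ in the differential equation now gives
\eqref{3.9}. The endpoint $a$ is symmetric.
\end{proof}

Exterior powers are a standard tool for Evans functions, see \cite{AGJ90}.
Theorem \ref{t3.3} requires no dichotomy and no asymptotic assumption on the
coefficients.

\begin{remark} \label{r3.4}
$(i)$ In general only the determinant of $Y_{+,1}$ can be normalized. On
$(1,\infty)$ let $f_1(x)=x^{-1/2}e^{-x}\diag(1,-1)$, $g_1(x)=x^{-1/2}e^{x}I_2$,
and $f_2=g_2=0$. Then $K\in\cB_2$, $\theta_+=0$, and
$Y_{+,1}(x)=\diag(x^\alpha,x^{-\alpha})D$ with a constant matrix $D$. For
$\alpha\ne0$ this cannot tend to $I_2$, so \eqref{1.5} has no solution.

$(ii)$ In infinite dimensions \eqref{2.1} cannot be weakened to local square
integrability. Let $\cH=\cH_1=\cH_2=\ell^2(\bbN)$, with coordinate projections
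$E_j$, and on $(0,\infty)$ put
\[
f_2=g_1=\chi_{(0,1)}\sum_{j\ge1}2^{-j}E_j,\qquad
f_1=g_2=\sum_{j\ge1}2^jj^{-1/2}\chi_{(j,j+1)}E_j.
\]
Then $K$ is self-adjoint with simple nonzero eigenvalues $\pm j^{-1/2}$, so
$K\in\cB_3$. Every $y\in\cN_+$ satisfies
$\alpha y_1(1)=\sum_j j4^{-j}E_jy_2(1)$. For $\alpha\ne0$ this would force
$Y_{+,1}(1)$ to be compact, so there is no Jost solution at $b$.
\end{remark}

\section{Trace ideal criteria for matrix-valued semi-separable kernels}
\label{s4}

In this section we work in the matrix case. Call a kernel $V$ \emph{triangular}
if $V(x,x')=0$ for $x<x'$. For such a kernel let $\mu_V$ be the measure
$|V(x,x')|^2dx\,dx'$, and put
\begin{equation}
\omega_V(s,t)=\mu_V\{s<x'<x<t\},\qquad
J_p(V)=\int d\mu_V(x,x')\,\omega_V(x',x)^{(p/2)-1}. \label{4.1}
\end{equation}
To $K$ we attach the triangular kernel
\begin{equation}
\widetilde H(x,x')=H(x,x')-f_2(x)\Gamma(x)^\dagger
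\int_{x'}^x d\xi\,f_2(\xi)^*H(\xi,x'),\qquad x'<x, \label{4.2}
\end{equation}
where $\Gamma(x)=\int_a^x d\xi\,f_2(\xi)^*f_2(\xi)$ and $\Gamma^\dagger$ is its
Moore--Penrose inverse. Finally, let $\mu$ be the measure on $\{x'<x\}$ with
density $|K(x,x')|^2+|K(x',x)|^2$, and put
\begin{equation}
\beta(s,t)=\sup_{s\le r\le t}\big(\mu\{s<x'<r<x<t\}\big)^{1/2}. \label{4.3}
\end{equation}

\begin{theorem} \label{t4.1}
Assume Hypothesis \ref{h2.1} in the matrix case.\\
$(i)$ Let $0<p<2$. Then $K\in\cB_p$ if and only if $|K|\in L^2((a,b)^2)$ and
$J_p(\widetilde H)<\infty$. Under \eqref{1.4}, this is also equivalent to
$J_p(\chi_{\{x'<x\}}H)<\infty$.\\
$(ii)$ Let $2\le p<\infty$. Then $K\in\cB_p$ if and only if
\begin{equation}
\int d\mu(x,x')\,\beta(x',x)^{p-2}<\infty. \label{4.4}
\end{equation}
This integral is comparable to $\|K\|_p^p$, with constants depending only on $n$
and $p$.
\end{theorem}

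The proof needs four lemmas. The first does not use semi-separability. We write
$\{\omega_V\le\eps^2\}$ for the set of $(x,x')$ with $\omega_V(x',x)\le\eps^2$,
and similarly for $\beta$.

\begin{lemma} \label{l4.2}
Let $V$ be a Hilbert--Schmidt operator with triangular kernel. Then
\begin{equation}
\mu_V\{\omega_V\le\eps^2\}\le2\eps^2\log\det(I+\eps^{-2}V^*V),\qquad\eps>0.
\label{4.5}
\end{equation}
\end{lemma}
\begin{proof}
By scaling, let $\eps=1$. Put $k_xu=\int_a^x dx'\,V(x,x')u(x')$ and
\[
D(t)=I+V^*P_{a,t}V=I+\int_a^t dx\,k_x^*k_x.
\]
This function is absolutely continuous in trace norm, so
\begin{equation}
\log\det(I+V^*V)=\int_a^b dx\,\tr\big(k_xD(x)^{-1}k_x^*\big). \label{4.6}
\end{equation}
Given $x$, let $s$ be the smallest point of $[a,x]$ with $\omega_V(s,x)\le1$, and
let $P=P_{s,x}$. By triangularity, $P_{a,x}VP=PVP$, and this operator has norm at
most $1$. Hence $PD(x)P\le2P$, and for every $u$,
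\[
\|Pu\|^2=\big(D(x)^{-1/2}u,D(x)^{1/2}Pu\big)
\le2^{1/2}\big\|D(x)^{-1/2}u\big\|\,\|Pu\|.
\]
Thus $D(x)^{-1}\ge P/2$, and the integrand in \eqref{4.6} is at least
$\frac12\int_s^x dx'\,|V(x,x')|^2$. Integration over $x$ gives \eqref{4.5}.
\end{proof}

\begin{lemma} \label{l4.3}
Let $V$ be as in Lemma \ref{l4.2}, and suppose that
$\rank(P_{r,b}VP_{a,r})\le n$ for all $r\in(a,b)$. Then, for $0<p<2$,
\begin{equation}
\frac{p\sin(\pi p/2)}{2\pi(2-p)}\,J_p(V)\le\|V\|_p^p
\le\frac{2p\,n^{1-(p/2)}}{2-p}\,J_p(V). \label{4.7}
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu(\eps)=\mu_V\{\omega_V\le\eps^2\}$. By Fubini's theorem,
\begin{equation}
J_p(V)=(2-p)\int_0^\infty d\eps\,\eps^{p-3}\nu(\eps). \label{4.8}
\end{equation}
The first inequality follows from \eqref{4.5}, \eqref{4.8}, and
\[
\int_0^\infty d\eps\,\eps^{p-1}\log(1+\eps^{-2}s^2)
=\frac{\pi s^p}{p\sin(\pi p/2)},\qquad s\ge0.
\]

For the second, let $\eps>0$, $\delta=n^{1/2}\eps$, and $x_0=a$. As long as
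$\omega_V(x_{i-1},b)>\delta^2$, choose $x_i$ with
$\omega_V(x_{i-1},x_i)=\delta^2$. This stops after $N<\infty$ steps; put
$x_{N+1}=b$. Let $V_0$ be the sum of the compressions of $V$ to the $N+1$
intervals $(x_{i-1},x_i)$. The triangles over these intervals lie in
$\{\omega_V\le\delta^2\}$, so
\[
N\delta^2\le\|V_0\|_2^2\le\nu(\delta).
\]
Moreover, $V-V_0=\sum_{i=1}^NP_{x_i,x_{i+1}}VP_{a,x_i}$ has rank at most $nN$.
Hence
\[
\#\{j\,|\,s_j(V)>\eps\}\le nN+\eps^{-2}\|V_0\|_2^2
\le2\eps^{-2}\nu(n^{1/2}\eps).
\]
Now multiply by $p\eps^{p-1}$, integrate, and use \eqref{4.8}.
\end{proof}

The power of $n$ in \eqref{4.7} is optimal: passing to the direct sum of $n$
copies of a rank-one operator multiplies $\|V\|_p^p$ by $n$ and $J_p(V)$ by
$n^{p/2}$.

Without \eqref{1.4}, the operator with kernel $\chi_{\{x'<x\}}H$ may be
unbounded. We therefore make $K$ triangular by multiplying it by the operator
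\begin{equation}
(Wh)(x)=h(x)-f_2(x)\Gamma(x)^\dagger\int_a^x d\xi\,f_2(\xi)^*h(\xi), \label{4.9}
\end{equation}
known in statistics as Khmaladze's transform \cite{Kh81}.

\begin{lemma} \label{l4.4}
The operator $W$ is a contraction in $L^2((a,b))^m$, and
$\rank(I-W^*W)\le n_2$. If $K\in\cB_2$, then $WK$ has the kernel $\widetilde H$,
and $\rank(P_{r,b}WKP_{a,r})\le n$ for all $r\in(a,b)$.
\end{lemma}
\begin{proof}
Let $h\in L^2((a,b))^m$ and $w(t)=\int_a^t d\xi\,f_2^*h$. Consider the
nondecreasing function
\[
d(t)=\min_{v\in\bbC^{n_2}}\int_a^t d\xi\,|h-f_2v|^2
=\int_a^t d\xi\,|h|^2-w(t)^*\Gamma(t)^\dagger w(t).
\]
The space $\ker(\Gamma(t))$ decreases with $t$, so it changes at only finitely
many points. On an open interval where it is constant, $f_2$ annihilates it
a.e., and $\Gamma$ is invertible on its orthogonal complement. There $d$ is
locally absolutely continuous, and differentiation gives $d'=|Wh|^2$.

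The function $d$ is also continuous at the exceptional points. It is left
continuous because $\ker(\Gamma(t))=\bigcap_{s<t}\ker(\Gamma(s))$ equals
$\ker(\Gamma(s))$ for $s$ slightly less than $t$. It is right continuous because
it is nondecreasing and an infimum of continuous functions. Since $d(a_+)=0$, we
obtain
\[
\int_a^t d\xi\,|Wh|^2=d(t)=\|P_{a,t}h\|^2-\|\Pi_th\|^2,
\]
where $\Pi_t$ is the orthogonal projection onto the range of $Q_{a,t}$. Thus $W$
is a contraction and $I-W^*W$ is the weak limit of $\Pi_t$ as $t\uparrow b$. A
weak limit of operators of rank at most $n_2$ has rank at most $n_2$.

The kernel of $WK$ is obtained by applying \eqref{4.9} to the columns of
\[
K(\cdot,x')=f_2(\cdot)g_2(x')+\chi_{(x',b)}(\cdot)H(\cdot,x').
\]
Since $f_2(I-\Gamma^\dagger\Gamma)=0$ a.e., the expression \eqref{4.9} annihilates
the first term. It maps the second to $\widetilde H(\cdot,x')$. Finally, if $u$ is
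supported in $(a,r)$, then the restriction of $WKu$ to $(r,b)$ is a linear
function of $T_{a,r}u\in\bbC^{n_1}$ and $\int_a^r d\xi\,f_2^*Ku\in\bbC^{n_2}$.
\end{proof}

The last lemma is a Hardy inequality with matrix weights. Its proof adapts the
``Bellman function with a parameter'' argument of Culiuc and Treil \cite{CT19},
which they attribute to Nazarov.

\begin{lemma} \label{l4.5}
Let $\gamma_n=2(1+e)^n$. Then
\begin{equation}
n^{-1/2}\beta(s,t)\le\|K_{s,t}\|\le\gamma_n\beta(s,t),\qquad a<s<t<b.
\label{4.10}
\end{equation}
\end{lemma}
\begin{proof}
The measure of the set in \eqref{4.3} is
$\|P_{r,t}KP_{s,r}\|_2^2+\|P_{s,r}KP_{r,t}\|_2^2$. These blocks have ranks at most
$n_1$ and $n_2$, which gives the first inequality.

For the second, let $u\in L^2((s,t))^m$ and $w(x)=T_{s,x}u$. It suffices to prove
$\|f_1w\|\le(1+e)^n\beta(s,t)\|u\|$, with norms taken over $(s,t)$, since the same
bound applied to $K^*$ controls the part of $K$ above the diagonal. We may assume
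$g_1\ne0$ on $(s,t)$. For $\delta,z>0$ put
\[
\cF(x)=\delta I+\int_x^t d\xi\,f_1^*f_1,\qquad
\cG(x)=\int_s^x d\xi\,g_1g_1^*,\qquad E=\cG+(z\cF)^{-1}.
\]
Then $E'=g_1g_1^*+z^{-1}\cF^{-1}f_1^*f_1\cF^{-1}$ and
$\cF^{-1}E^{-1}=z(I+z\cG\cF)^{-1}$, so
\[
(w^*E^{-1}w)'=|u|^2-|u-g_1^*E^{-1}w|^2-z\,|f_1(I+z\cG\cF)^{-1}w|^2.
\]
Integrating and using $w(s)=0$, we get
\begin{equation}
\|f_1(I+z\cG\cF)^{-1}w\|\le z^{-1/2}\|u\|. \label{4.11}
\end{equation}
For each $x$, the function $\pi(z)=\det(I+z\cG\cF)\,f_1(I+z\cG\cF)^{-1}w$ is a
polynomial in $z$ of degree less than $n$. With
$\rho^2=\max_x\tr(\cG(x)\cF(x))>0$, its $n$th difference with step $\rho^{-2}$
vanishes, that is,
\[
f_1w=\pi(0)=\sum_{j=1}^n(-1)^{j-1}\binom nj\pi(j\rho^{-2}).
\]
The eigenvalues of $\cG\cF$ are nonnegative, so
$1\le\det(I+j\rho^{-2}\cG\cF)\le e^j$. Hence \eqref{4.11} yields
$\|f_1w\|\le(1+e)^n\rho\|u\|$. It remains to note that
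$\lim_{\delta\downarrow0}\rho\le\beta(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
$(i)$ Either condition implies $K\in\cB_2$. By Lemma \ref{l4.4}, $K-W^*WK$ has
finite rank, so $K\in\cB_p$ if and only if $WK\in\cB_p$. Now apply Lemma
\ref{l4.3} to $V=WK$. Under \eqref{1.4} one can also apply it to
$V=K-Q_{a,b}R_{a,b}$, whose kernel is $\chi_{\{x'<x\}}H$.

$(ii)$ The case $p=2$ is trivial, so let $p>2$. Both $\|K\|_p^p$ and the integral
in \eqref{4.4} are the suprema of the corresponding quantities for compact
subintervals. We may therefore assume \eqref{1.4}, and that \eqref{4.10} holds up
to the endpoints. The integral equals
\begin{equation}
(p-2)\int_0^\infty d\eps\,\eps^{p-3}\mu\{\beta>\eps\}. \label{4.12}
\end{equation}
The function $\beta$ is continuous. Given $\eps>0$, choose
$a=x_0<\dots<x_{N+1}=b$ as in the proof of Lemma \ref{l4.3}, now with
$\beta(x_{i-1},x_i)=\eps$ for $i\le N$ and $\beta(x_N,b)\le\eps$. Then
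$K_0=\sum_iK_{x_{i-1},x_i}$ satisfies
\begin{equation}
\|K_0\|\le\gamma_n\eps,\qquad\rank(K-K_0)\le nN. \label{4.13}
\end{equation}

We first bound $\|K\|_p^p$ from above. For each $i\le N$ there is a rectangle
$\Delta_i=\{x_{i-1}<x'<r_i<x<x_i\}$ with $\mu(\Delta_i)=\eps^2$. Let $X$ be the
operator with the triangular kernel
$\chi_{\Delta_i}(x,x')\diag(K(x,x'),K(x',x)^*)$. It has rank at most $n$ and norm
at most $\eps$. Moreover, $\mu_X$ is the restriction of $\mu$ to $\Delta_i$, and
$\omega_X\le\beta^2$. By Lemma \ref{l4.2},
\[
\mu(\Delta_i\cap\{\beta\le\kappa\eps\})
\le2n\kappa^2\eps^2\log(1+\kappa^{-2})\le\eps^2/2
\]
for a sufficiently small $\kappa=\kappa(n)>0$. Summing over $i$ and using
\eqref{4.13}, we obtain
\[
\#\{j\,|\,s_j(K)>\gamma_n\eps\}\le nN\le2n\eps^{-2}\mu\{\beta>\kappa\eps\}.
\]
Integration against $\eps^{p-1}d\eps$ bounds $\|K\|_p^p$ by a multiple of
\eqref{4.12}.

For the converse, let $\sigma_j=j^{-1}\sum_{i\le j}s_i(K)$. By \eqref{4.10}, $K_0$
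has $N$ singular values that are at least $n^{-1/2}\eps$. Passing to the block
diagonal part does not increase the sum of the $N$ largest singular values
\cite[Sect.\ II.5]{GK69}. Hence $\eps\le n^{1/2}\sigma_j$ for $j\le N$. The set
$\{\beta>\eps\}$ does not meet the triangles over the intervals $(x_{i-1},x_i)$,
so \eqref{4.13} gives
\[
\mu\{\beta>\eps\}\le\|K-K_0\|_2^2\le n\sum_{j=1}^N(s_j(K)+\gamma_n\eps)^2
\le n(1+n^{1/2}\gamma_n)^2\sum_{j\colon n^{1/2}\sigma_j\ge\eps}\sigma_j^2.
\]
Thus \eqref{4.12} is at most a multiple of $\sum_j\sigma_j^p$. By Hardy's
inequality for sequences, this sum is at most $(p/(p-1))^p\|K\|_p^p$.
\end{proof}

Stopping-time partitions of this kind go back at least to Edmunds, Evans, and
Harris \cite{EEH88}, who studied scalar Hardy operators. The use of $\omega_V$
was suggested by the function $\det\Omega$ in \cite{LRW24} (cf.\ Section
\ref{s5}); the proofs there rest on estimates for scalar Weyl coefficients. The
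scalar kernels $\varphi(\max(x,x'))$ on $(0,\infty)$ were characterized for $p>1$
in \cite{AJPR02}, where the range $p\le1$ was left open. For these kernels
Theorem \ref{t4.1}\,$(i)$ applies with
\[
\widetilde H(x,x')=\varphi(x)
-\frac1x\bigg(x'\varphi(x')+\int_{x'}^x d\xi\,\varphi(\xi)\bigg).
\]

\section{Some applications to Evans functions and canonical systems} \label{s5}

\noindent{\bf The case of an exponential dichotomy on $\boldsymbol{\bbR}$:}
Let $A_0\in L^1_{\loc}(\bbR)^{n\times n}$, and let $\Phi'=A_0\Phi$, $\Phi(0)=I_n$.
With $\Pi=\diag(I_{n_1},0)$, $1\le n_1<n$, put
\[
G(x,x')=\begin{cases}\Phi(x)\Pi\Phi(x')^{-1}, & x'<x,\\
-\Phi(x)(I_n-\Pi)\Phi(x')^{-1}, & x<x',\end{cases}
\]
and assume that $|G(x,x')|\le\const e^{-\varkappa|x-x'|}$ for some $\varkappa>0$.
We consider the perturbed system
\begin{equation}
\psi'=(A_0+q)\psi,\qquad q\in L^1_{\loc}(\bbR)^{n\times n}. \label{5.1}
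\end{equation}
Use the polar decomposition to write $q=vu$ with $|u|^2,|v|^2\le\const|q|$, and
let $K(x,x')=u(x)G(x,x')v(x')$. This kernel is semi-separable with $C=u\Phi$ and
$B=\Phi^{-1}v$. The substitution $\psi=\Phi y$ turns \eqref{1.3} with $\alpha=1$
into \eqref{5.1}. We take $c=0$ and put $r_j=\int_j^{j+1}dx\,|q(x)|$.

\begin{theorem} \label{t5.1}
Let $p\ge2$ be an integer and suppose that $(r_j)\in\ell^p(\bbZ)$; this holds if
$|q|\in L^1(\bbR)+L^p(\bbR)$. Then $K\in\cB_p$. Let the columns of $\Psi_+$ and
$\Psi_-$ be bases of the solutions of \eqref{5.1} that are bounded on $(0,\infty)$
and on $(-\infty,0)$, respectively. Then $Y_\pm=\Phi^{-1}\Psi_\pm$ are Jost
solutions, and
\begin{equation}
{\det}_p(I-K)=(\ell_+\ell_-)^{-1}\det\big(\Psi_+(0)\;\;\Psi_-(0)\big).
\label{5.2}
\end{equation}
If $|q|\in L^1(\bbR)$, the bases can be chosen so that $\det(Y_{+,1})\to1$ at
$+\infty$ and $\det(Y_{-,2})\to1$ at $-\infty$. In that case
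${\det}_2(I-K)=e^\Theta\det(\Psi_+(0)\;\;\Psi_-(0))$, where
\begin{equation}
\Theta=\int_0^\infty dx\,\tr(\Phi\Pi\Phi^{-1}q)
-\int_{-\infty}^0dx\,\tr(\Phi(I_n-\Pi)\Phi^{-1}q). \label{5.3}
\end{equation}
\end{theorem}
\begin{proof}
Condition \eqref{2.1} follows from the decay of $G(x,0)$ and $G(0,x)$ and the
boundedness of $(r_j)$. The block $P_{j+d,j+d+1}KP_{j,j+1}$ has Hilbert--Schmidt
norm at most $\const e^{-\varkappa|d|}(r_jr_{j+d})^{1/2}$. For fixed $d\in\bbZ$
these blocks form an orthogonal sum, whose $\cB_p$-norm is at most
$\const e^{-\varkappa|d|}\|(r_j)\|_{\ell^p}$. Summation over $d$ gives $K\in\cB_p$.

Let $y\in\cN_+$ and $\psi=\Phi y$. Then \eqref{2.8} reads
\begin{equation}
\psi(x)=\Phi(x)\Pi y(t)+\int_t^\infty dx'\,G(x,x')q(x')\psi(x'),\qquad x\ge t.
\label{5.4}
\end{equation}
Since $u\psi\in L^2$ near $+\infty$ and
$\sup_x\int dx'\,|G(x,x')v(x')|^2<\infty$, the solution $\psi$ is bounded on
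$(0,\infty)$. Conversely, if $\psi$ is a bounded solution, then
$(I_n-\Pi)y(x)=-G(0,x)\psi(x)\to0$, so \eqref{5.4} holds again. For large $t$ we
have $\sup_x\int_t^\infty dx'\,|G(x,x')q(x')|<1$, because $r_j\to0$. Then
$y_1(t)=0$ implies $\psi=0$. Hence the bounded solutions form a space of
dimension at most $n_1$, which must equal $\Phi\cN_+$. The same argument applies
at $-\infty$, and \eqref{5.2} follows from Theorem \ref{t3.1}.

Finally, $\Phi\Pi\Phi^{-1}$ is bounded. So for integrable $q$ and $p=2$ the phases
$\theta_\pm$ converge at $\pm\infty$, and their limits add up to $\Theta$.
\end{proof}

The determinant on the right-hand side of \eqref{5.2} is the Evans function. Its
identification with $e^{-\Theta}{\det}_2(I-K)$ is due to \cite{GLM07}. There the
asymptotics of the individual Jost solutions are prescribed, which in general
requires more decay of $q$ than integrability. Theorem \ref{t5.1} shows that the
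determinant identity needs no such decay, and extends it to nonintegrable
perturbations.

\medskip

\noindent{\bf The case of a canonical system:}
Let $h\in L^1((a,b))^{n\times n}$ with $h\ge0$, and let $J$ be a constant matrix
with $J^*=J^{-1}=-J$. With $\Pi$ as above, consider
\begin{equation}
\psi'=zJh\psi,\qquad\Pi\psi(a)=0,\quad(I_n-\Pi)\psi(b)=0. \label{5.5}
\end{equation}
This is \eqref{1.3} with $\alpha=z$, $C=h^{1/2}$, and $B=Jh^{1/2}$, and the
associated operator $K$ represents the resolvent at $z=0$. Here
$|H(x,x')|^2=\tr(h(x)Jh(x')J^*)$ is symmetric in $x$ and $x'$. With
$\Omega(s,t)=\int_s^t dx\,h(x)$, the kernel $V=\chi_{\{x'<x\}}H$ therefore has
$\omega_V=\frac12\tr(\Omega J\Omega J^*)$. Theorem \ref{t4.1}\,$(i)$ now gives the
following result.

\begin{theorem} \label{t5.2}
Let $0<p<2$. The operator $K$ associated with \eqref{5.5} belongs to $\cB_p$ if
and only if
\begin{equation}
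\iint_{a<x'<x<b}dx\,dx'\,\frac{\tr\big(h(x)Jh(x')J^*\big)}
{\big[\tr\big(\Omega(x',x)J\,\Omega(x',x)J^*\big)\big]^{1-(p/2)}}<\infty,
\label{5.6}
\end{equation}
where the integrand is taken to be zero when its numerator vanishes.
\end{theorem}

For self-adjoint boundary conditions, \eqref{5.6} thus characterizes the
convergence of $\sum_j|z_j|^{-p}$ over the eigenvalues $z_j$. For real $2\times2$
Hamiltonians one has $\omega_V=\det\Omega$, the quantity on which the criterion of
\cite{LRW24} is built. Theorem \ref{t5.2} holds for every size $n$. At a singular
endpoint one applies Theorem \ref{t4.1}\,$(i)$ to the Green's function, with
$\widetilde H$ in place of $H$.

\end{document}
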